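\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Lj}{{}^L\!j}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Epipelagic L-packets for tame groups]{Epipelagic Langlands parameters and L-packets for tame reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

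\begin{document}

\begin{abstract}
Feng, Ronchetti and Tsai described Kaletha's epipelagic $L$-packets of depth $1/2$ for ramified unitary groups in an odd number of variables, and found a cancellation between the toral invariant and the $L$-embedding. We describe the packets for every tame reductive group, every inner form and every depth $1/m$ with $p\nmid 2m$, in terms of the Killing form. We also give a closed formula for the parameters. Finally we determine, for all simply connected absolutely simple groups, when each of the two invariants varies. They vary and cancel along the Kostant section only for the odd special unitary groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper computes the $L$-packets and Langlands parameters of the epipelagic representations of Reeder and Yu \cite{RY14}, for an arbitrary tamely ramified reductive group $G$ over a $p$-adic field $F$ with $p$ odd. Throughout, ``$L$-packet'' and ``parameter'' refer to Kaletha's explicit correspondence \cite{Kal15,Kal19}.

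That correspondence contains two corrections, the \emph{toral invariant} and the \emph{admissible $L$-embedding}. Each is defined one root at a time. Our aim is to evaluate their total effect.

\subsection{The work of Feng--Ronchetti--Tsai and later work}

Let $k$ be the residue field of $F$ and $F^u$ its maximal unramified extension. An epipelagic representation $\rho_{\lambda,\psi}$ is built from three pieces of data:
\begin{enumerate}
\item a point $x$ of the building;
\item a stable functional $\lambda$ on the first Moy--Prasad quotient of positive depth at $x$;
\item a character $\psi$ of the stabilizer $C_\lambda$ of $\lambda$ in $G(F)_x/G(F)_{x,0+}$.
\end{enumerate}
Write $D_\lambda$ for the analogous stabilizer over $F^u$. Two functionals are \emph{stably conjugate} if they are conjugate under $G(F^u)_x$. Their stabilizers are then identified, and they have a relative position $[\lambda'-\lambda]\in H^1(k,D_\lambda)$.

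For simply connected groups, Reeder and Yu proposed a template for the parameter in which neither correction is visible. Neither is needed for the simple supercuspidals of split simply connected groups \cite{Kal13}, and in the introduction to \cite{Kal15} Kaletha suggested that simple connectedness is chiefly responsible.

Feng, Ronchetti and Tsai \cite{FRT} investigated whether the two corrections cancel, in the case of the ramified group $\mathrm U_n$ and depth $1/2$. Their main theorem \cite[Theorem 1.3]{FRT} concerns odd $n$ and stably conjugate $\lambda,\lambda'$. It says that $\rho_{\lambda,\psi}$ and $\rho_{\lambda',\psi'}$ share an $L$-packet exactly when $\psi'-\psi=[\lambda'-\lambda]$. For odd $n$, their formulas also show that the product of the two corrections is the position of $\lambda$ relative to a Kostant section, up to a factor depending only on the underlying torus.

There has been progress in two directions since then. Li \cite{Li} computed toral invariants for symplectic and odd orthogonal groups, and Tam \cite{Tam} determined the endoscopic lifts, and hence the packets, of the epipelagic representations of all classical groups. For general groups, Fintzen, Kaletha and Spice \cite{FKS19,FKS23} absorbed the toral invariant into a character built from spinor norms. Fintzen and Kaletha \cite{FK} then removed both corrections from the statement of the correspondence, by changing the construction of the representations and passing to double covers. Here we keep the representations $\rho_{\lambda,\psi}$ and answer the two questions of \cite{FRT} for all groups: which of them share a packet, and when do the corrections cancel?

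\subsection{Outline of results}

An epipelagic representation of depth $1/m$ in Kaletha's range comes from a maximal torus $S$. Inertia acts on $X_*(S)$ through an elliptic automorphism $\vartheta$ of order $m$. Let $R$ be the set of roots of $S$. For $y,y'\in X_*(S_\ad)$ put
\begin{equation}\label{eq:pairing}
\mathsf K(y,y')=\sum_{\alpha\in R/\pm}\alpha(y)\alpha(y'),\qquad
\langle y,y'\rangle=\exp\Big(2\pi i\,\mathsf K\big((1-\vartheta)^{-1}y,\,y'\big)\Big).
\end{equation}
Thus $\mathsf K$ is half the Killing form. We will see that $\langle\,,\rangle$ is a symmetric, Frobenius-invariant, $\{\pm1\}$-valued pairing on the $\vartheta$-coinvariants. In the next theorem $D_\lambda$ is the group of coinvariants of $X_*(S)$, so \eqref{eq:pairing} pairs $C_\lambda$ with $H^1(k,D_\lambda)$.

\begin{thm}\label{thm:intro}
Suppose that the connected centre of $G$ is anisotropic over $F^u$. Let $\rho_{\lambda,\psi}$ and $\rho_{\lambda',\psi'}$ be epipelagic representations as in \S\ref{ss:construction}, attached to the same point $x$. They lie in the same $L$-packet if and only if $\lambda$ and $\lambda'$ are stably conjugate and
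\[
\psi'(c)=\psi(c)\,\big\langle c,[\lambda'-\lambda]\big\rangle\qquad\text{for all }c\in C_\lambda .
\]
\end{thm}

The hypothesis on the centre serves only to make $C_\lambda$ finite, and is dropped in Theorem \ref{thm:packets}. On each simple factor, $\mathsf K$ is the dual Coxeter number $h^\vee$ times the basic invariant form. This explains the role of the parity of $n$ in \cite{FRT}.

For the classical groups below, $D_\lambda=\F_2^N$ with Frobenius permuting the coordinates. The standard bilinear form identifies $H^1(k,D_\lambda)$ with the character group of $C_\lambda$, which we write additively.

\begin{cor}\label{cor:classical}
For every $n$ and $m$, the condition on $\psi'$ in Theorem \ref{thm:intro} is
\[
\psi'-\psi=
\begin{cases}
n\,[\lambda'-\lambda]&\text{for ramified }\mathrm U_n,\\
[\lambda'-\lambda]&\text{for }\mathrm{SO}_{2n+1},\\
0&\text{for }\mathrm{Sp}_{2n}\text{ and }\mathrm{SO}_{2n}.
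\end{cases}
\]
\end{cor}

The first line with $n$ odd and $m=2$ is the theorem of \cite{FRT}. The cancellation found there, by contrast, does not generalize. Theorem \ref{thm:cancel} shows that among simply connected absolutely simple groups it is peculiar to $\mathrm{SU}_{2n+1}$.

\begin{remark}
We say nothing about $p\mid 2m$, where the construction of \cite{Kal15} does not apply. The results of \cite{Tam} on classical groups concern the endoscopic classification and allow $p\mid m$, so they are not contained in ours.
\end{remark}

\subsection{Precise statement of results}

We now label representations $\pi_{S,\theta}$ by a torus $S$ and a character $\theta$ of $S(F)$. A \emph{pair} $(S,\theta)$ means either an epipelagic pair of \cite{Kal15} or a tame regular elliptic pair of \cite{Kal19}, of any depth. The remaining notation is fixed in \S\S\ref{s:notation}--\ref{s:llc}.

\subsubsection{The packets}
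Call $S$ \emph{inertially elliptic} if inertia fixes no non-zero element of $X_*(S_\ad)$. This holds for every epipelagic pair. In this case \eqref{eq:pairing} induces a pairing $S(F)\times H^1(F,S_\ad)\to\{\pm1\}$; see \S\ref{ss:torus}.

\begin{thm}\label{thm:packets}
Let $(S,\theta)$ be a pair in $G$ with $S$ inertially elliptic, and let $G'$ be an inner twist of $G$. The members on $G'$ of the $L$-packet of $\pi_{S,\theta}$ are the representations
\[
\pi_{jS,\ (\theta\cdot\langle\,\cdot\,,\,t_j\rangle)\circ j^{-1}} .
\]
Here $j\colon S\to G'$ runs over the admissible embeddings, and $t_j\in H^1(F,S_\ad)$ is the position of $j$ relative to the inclusion $S\subset G$.
\end{thm}

\subsubsection{The parameters}
Let $(S,\theta)$ be any pair. For $\alpha\in R$, let $r_\alpha$ and $a_\alpha$ be the depth and the leading coefficient of $\theta$ along $\alpha^\vee$. Let $\ell_\alpha\in\{1,2,3\}$ be the normalized squared length of $\alpha^\vee$, and $\mf G$ the normalized quadratic Gauss sum of $k$. Fix $\sqrt{-1}\in\overline F$ and choose $b_\alpha\in\overline F$ with
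\[
b_\alpha^2=a_\alpha/\ell_\alpha,\qquad b_{-\alpha}=\sqrt{-1}\;b_\alpha\quad(\alpha>0).
\]
The quotients $w(b_{w^{-1}\alpha})/b_\alpha$ are signs. Define $\Lj^\circ\colon{}^LS\to{}^LG$ to be the identification $\wh S=\wh T$ on $\wh S$, and for $w\in W_F$ put
\begin{equation}\label{eq:closed}
\Lj^\circ(w)=\prod_{\alpha>0}\Big(\mf G^{\deg w}\,\frac{w(b_{w^{-1}\alpha})}{b_\alpha}\Big)^{\alpha}\cdot n(\omega(w))\rtimes w .
\end{equation}
Let $\mf n_t$ be the sum of the root spaces with $r_\alpha>2t$. For $\gamma\in S(F)$ put
\[
\eta(\gamma)=\sn\big(\gamma\mid \mf n_0(F)_{x,0:0+}\big)\prod_{t>0}\sgn_k\det\big(\gamma\mid \mf n_t(F)_{x,t:t+}\big),
\]
where $\sn$ is the $\{\pm1\}$-valued spinor norm for the basic invariant form.

\begin{thm}\label{thm:param}
If $p=3$, assume that $G$ has no factor of type $G_2$. Then $\Lj^\circ$ is an $L$-embedding, and the parameter of $\pi_{S,\theta}$ is $\Lj^\circ\circ\varphi_{\theta\eta}$. For an epipelagic pair, $\eta$ is the restriction of the spinor norm of $G(F)_x$ acting on $\mf g_\scn(F)_{x,0:0+}$.
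\end{thm}

The character $\eta$ is a close relative of those in \cite{FKS19,FKS23,FK}, and the spinor norms of the individual root spaces were computed in \cite{FKS19,FKS23}. What we add is formula \eqref{eq:closed}, which involves no $\chi$-data, gauges or coset representatives, and its match with $\eta$.

\subsubsection{The cancellation}
Let $G$ be quasi-split, simply connected and absolutely simple, with a fixed pinning. Let $S$ be the torus of an epipelagic pair. Each epipelagic character $\theta$ of $S(F)$ determines Kaletha's $L$-embedding $\Lj_\theta$. It also determines an embedding $j_\theta\colon S\to G$, which places the functional of $\theta$ on the Kostant section (\S\ref{ss:kostant}). Consider three objects:
\begin{itemize}
\item the character $\epsilon_{f,j}$ of $S(F)$ given by the toral invariant, as a function of the admissible embedding $j\colon S\to G$;
\item the $\wh T$-conjugacy class of $\Lj_\theta$, as a function of $\theta$;
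\item their \emph{product along the Kostant section}, namely the twist of $\Lj_\theta$ by the parameter of $\epsilon_{f,j_\theta}$, as a function of $\theta$.
\end{itemize}
We say that such an object \emph{varies} for the type $(R,\vartheta)$ if it is non-constant for some $F$, $G$, $S$ of that type. Superscripts in the table give the order of the outer class of $\vartheta$. In the classical types other than inner $A_n$, the element $\vartheta$ is a signed permutation, and $N$ denotes its number of cycles.

\begin{thm}\label{thm:cancel}
The first two objects vary exactly in the following cases.
\[
\begin{array}{l|c|c}
\text{type}&\text{toral invariant}&L\text{-embedding}\\ \hline
A_n,\ {}^3D_4,\ E_6&\text{never}&\text{never}\\
{}^2A_{2n}&N\ge3&N\ge3\\
{}^2A_{2n+1},\ D_n,\ {}^2D_n&\text{never}&N\ge3\\
B_n&N\ge3&N\ge2\\
C_n&\text{never}&N\ge2\\
G_2,\ E_7&\text{never}&m=2\\
F_4&m=2&m=2,4\\
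{}^2E_6&\text{never}&m=2,4\\
E_8&\text{never}&m=2,4,8
\end{array}
\]
The product along the Kostant section is constant in type ${}^2A_{2n}$. In every other type it varies if and only if the $L$-embedding does.
\end{thm}

Three earlier ideas are used in the proofs. Pairings of the shape \eqref{eq:pairing} on coinvariants appear in the work of Lepowsky \cite{Lep} and Reeder \cite{Ree}. The variation of the toral invariant of a single root was found by Kaletha \cite[\S4]{Kal15}. The Galois cocycle of the Kostant section was computed by Kottwitz \cite{Kot99}. We prove the forms of the last two results that we need.

\section{Notation}\label{s:notation}

\begin{itemize}
\item $F$ is a finite extension of $\Q_p$ with $p$ odd, $q=\#k$, and $\ord(F^\times)=\Z$. The Galois, Weil and inertia groups are $\Gamma\supset W_F\supset I$. Arithmetic Frobenius $\Fr$ has degree $1$ and corresponds to a uniformizer. Between units, $\equiv$ means equality in the residue field.

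\item $\sgn_l$ is the quadratic character of a finite field $l$. We fix a character $\Lambda$ of $F$ which is trivial on the maximal ideal but not on the integers, and put $\mf G=q^{-1/2}\sum_{z\in k^\times}\sgn_k(z)\Lambda(z)$. Thus $\mf G^2=\sgn_k(-1)$.

\item $G$ is connected reductive and splits over a tame extension. The subscripts $\scn$ and $\ad$ refer to the simply connected and adjoint groups.

\item For a root $\alpha$ of a tame maximal torus, $H_\alpha=d\alpha^\vee(1)$. The fields of definition of $\alpha$ and $\{\pm\alpha\}$ are $F_\alpha\supset F_{\pm\alpha}$, with residue fields $k_\alpha\supset k_{\pm\alpha}$. The ramification index and residue degree of $F_\alpha/F$ are $e_\alpha$ and $d_\alpha$. We call $\alpha$ \emph{asymmetric}, \emph{unramified} or \emph{ramified} according as $F_\alpha/F_{\pm\alpha}$ is trivial, unramified quadratic or ramified quadratic. In the last two cases $\kappa_\alpha$ is the associated quadratic character of $F_{\pm\alpha}^\times$. We put $\Sigma=\Gamma\times\{\pm1\}$.

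\item $B$ is the basic invariant form, on $\mf g_\scn$ and on the span of the coroots. It is normalized by $B(\alpha^\vee,\alpha^\vee)=2\ell_\alpha$, with $\ell_\alpha=1$ for the long roots of each component. We have $B(y,\alpha^\vee)=\ell_\alpha\alpha(y)$, and $\mathsf K=h^\vee B$ on each component. If $E\in\mf g_\alpha$, $E'\in\mf g_{-\alpha}$ and $[E,E']=cH_\alpha$, then $B(E,E')=\ell_\alpha c$.
\end{itemize}

\section{Epipelagic representations}

\subsection{The Moy--Prasad filtration}\label{ss:mp}

A tame elliptic maximal torus $S$ determines a point $x$ of the reduced building. If $S$ is inertially elliptic, then $x$ is the only point of the building of $S_\ad$ over $F^u$.

Let $\ord_x(\alpha)$ be the set of jumps of the filtration of $\mf g_\alpha(F_\alpha)$ at $x$. It is a coset of $e_\alpha^{-1}\Z$, it is unchanged by unramified base change, and $\ord_x(-\alpha)=-\ord_x(\alpha)$ \cite[\S3]{FKS23}. The $F$-points of $\bigoplus_{\beta\in\Gamma\alpha}\mf g_\beta$ are identified with $\mf g_\alpha(F_\alpha)$. Each jump therefore contributes a $k_\alpha$-line, on which $\gamma\in S(F)$ acts by the unit $\alpha(\gamma)$. If $E\in\mf g_\alpha$ and $E'\in\mf g_{-\alpha}$ have depths $t$ and $t'$, then $[E,E']/H_\alpha$ has valuation $t+t'$.

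\subsection{Construction of the representations}\label{ss:construction}

An \emph{epipelagic pair} $(S,\theta)$ \cite[Conditions 3.3]{Kal15} consists of
\begin{enumerate}
\item a tame maximal torus $S$ on which inertia acts through the group generated by a regular elliptic element $\vartheta$, of order $m$;
\item a generic character $\theta$ of $S(F)$ of depth $1/m$.
\end{enumerate}
Let $X\in\mf s^*(F)_{-1/m}$ represent $\theta|_{S(F)_{0+}}$ via $\Lambda$. Genericity means that each $a_\alpha=X(H_\alpha)$ has valuation $-1/m$, and that the reduction of $X$ has trivial stabilizer in the Weyl group. Since $a_\alpha\in F_\alpha$, we have $e_\alpha=m$, so $\langle\vartheta\rangle$ acts freely on $R$. The point $x$ has order $m$, that is, $\ord_x(\alpha)=\frac1m\Z$ for all $\alpha$ (\cite[\S\S4--5]{RY14}, \cite[\S3]{Kal15}).

Extend $X$ by zero on the root spaces. Its reduction is a stable functional $\lambda$, which defines a character $\chi_\lambda$ of $G(F)_{x,0+}$. We use two facts proved in \cite[\S3.3]{Kal15}, which apply equally over unramified extensions:
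\begin{itemize}
\item every element of $X+\mf g^*(F)_{x,0}$ is conjugate under $G(F)_{x,0+}$ to an element of $\mf s^*(F)$;
\item the stabilizer of $\lambda$ in $G(F)_x$ is $S(F)G(F)_{x,0+}$.
\end{itemize}
The representation $\pi_{S,\theta}$ is compactly induced from the character of this stabilizer which extends $\theta$ and $\chi_\lambda$.

If the connected centre of $G$ is anisotropic over $F^u$, then $D_\lambda=S(F^u)/S(F^u)_{0+}$ is finite of order prime to $p$, and $S(F)=C_\lambda\times S(F)_{0+}$. We then put $\psi=\theta|_{C_\lambda}$ and $\rho_{\lambda,\psi}=\pi_{S,\theta}$. The representations studied in \cite{FRT} are all of this form.

For a tame regular elliptic pair, $\pi_{S,\theta}$ is the regular supercuspidal representation of \cite[\S3.7]{Kal19}, obtained from Yu's original construction. Whenever we use such pairs, we assume the hypotheses on $p$ of that paper. For both kinds of pairs, $\pi_{S,\theta}$ determines $(S,\theta)$ up to $G(F)$-conjugacy (\cite[Fact 3.8]{Kal15}, \cite[\S3.7]{Kal19}).

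\section{Langlands correspondence for epipelagic representations}\label{s:llc}

We recall Kaletha's recipe, read from the representation to the parameter. The form given here covers both \cite[\S5]{Kal15} and \cite[\S\S4.7, 5.2, 5.3]{Kal19}.

For $\gamma\in S(F)$, put $\delta_\alpha=\alpha(\gamma)$ if $\alpha$ is asymmetric. Otherwise choose $\delta_\alpha\in F_\alpha^\times$ with $\delta_\alpha/\bar\delta_\alpha=\alpha(\gamma)$, taking a unit if $\alpha$ is unramified.

\subsection{Step one: the $L$-embedding}\label{ss:step1}

Let $r_\alpha\ge0$ be the depth of the character $\theta\circ\Nm_{F_\alpha/F}\circ\alpha^\vee$. Choose $a_\alpha\in F_\alpha$ of valuation $-r_\alpha$, with $a_{\sigma\alpha}=\sigma(a_\alpha)$ and $a_{-\alpha}=-a_\alpha$, such that for $r_\alpha>0$
\[
\theta\big(\Nm_{F_\alpha/F}\alpha^\vee(1+z)\big)=\Lambda\big(\Tr_{F_\alpha/F}(a_\alpha z)\big)\qquad(z\in F_\alpha,\ \ord z\ge r_\alpha).
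\]
For an epipelagic pair we take $a_\alpha=X(H_\alpha)$. If $\alpha$ is ramified, then $e_\alpha r_\alpha$ is odd.

Kaletha's $\chi$-data are as follows. The character $\chi_\alpha$ of $F_\alpha^\times$ is trivial for asymmetric $\alpha$, and unramified quadratic for unramified $\alpha$. For ramified $\alpha$ it is the tame extension of $\kappa_\alpha$ with
\begin{equation}\label{eq:chi}
\chi_\alpha(a_\alpha)=\sgn_{k_\alpha}(e_\alpha)\,(-1)^{d_\alpha-1}\,\mf G^{d_\alpha}.
\end{equation}
This is the definition by Langlands constants, rewritten with the Hasse--Davenport relation. For epipelagic pairs, evaluate the formula of \cite[\S5.2]{Kal15}, recalled in \cite[\S5.5]{FRT}, at the uniformizer $a_\alpha^{-1}$.

Fix a Galois-stable pinning of $\wh G$ with torus $\wh T$, and identify $\wh S$ with $\wh T$. Each $\alpha\in R$ becomes a coroot $z\mapsto z^\alpha$ of $\wh T$, and $R$ acquires a positive system. An element $w\in W_F$ acts on $\wh S$ by $\omega(w)\rtimes w$, with $\omega(w)$ in the Weyl group. Let $n(\omega)$ be the Tits lift of $\omega$.

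To any $\chi$-data, Langlands and Shelstad \cite[\S\S2.4--2.6]{LS87} attach an $L$-embedding as follows. A \emph{gauge} is an odd function $\mathsf p\colon R\to\{\pm1\}$. For each gauge there is a cochain $r_{\mathsf p}\colon W_F\to\wh S$, determined up to coboundary by two rules.
\begin{enumerate}
\item[(LS1)] In each $\Sigma$-orbit choose a root $\alpha$ and representatives $w_i$ for $W_{F_{\pm\alpha}}\backslash W_F$. If $\alpha$ is not asymmetric, choose also $w'\in W_{F_{\pm\alpha}}\setminus W_{F_\alpha}$. Write $w_iw=u_i(w)w_j$ or $w_iw=u_i(w)w'w_j$, with $u_i(w)\in W_{F_\alpha}$. If $\mathsf p$ is positive on all the $w_i^{-1}\alpha$, then
\[
r_{\mathsf p}(w)=\prod_{\alpha}\prod_i\chi_\alpha(u_i(w))^{w_i^{-1}\alpha}.
\]
\item[(LS2)] For two gauges, $r_{\mathsf q}(w)/r_{\mathsf p}(w)$ is the product of $(-1)^\alpha$ over the roots for which $(\mathsf p(\alpha),\mathsf p(w^{-1}\alpha),\mathsf q(\alpha),\mathsf q(w^{-1}\alpha))$ is $(+,-,+,+)$ or $(+,+,-,+)$.
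\end{enumerate}
With $\mathsf p_0$ the gauge of the positive system, $\Lj_\chi(w)=r_{\mathsf p_0}(w)n(\omega(w))\rtimes w$. We write $\Lj_\theta$ for the embedding given by Kaletha's $\chi$-data.

If $\chi$ and $\chi\zeta$ are both $\chi$-data, then $\Lj_{\chi\zeta}$ is the twist of $\Lj_\chi$ by the parameter of the character
\begin{equation}\label{eq:zeta}
\zeta_S(\gamma)=\prod_{\alpha\in R/\Sigma}\zeta_\alpha(\delta_\alpha);
\end{equation}
see \cite[\S\S2.5, 3.3]{LS87} and \cite[\S\S4.6, 5.2]{Kal19}. Only quadratic $\zeta_S$ will occur. Suppose that $\alpha$ is ramified and $\zeta_\alpha$ is tame. Then $\zeta_\alpha$ depends only on the parity of the valuation, so
\begin{equation}\label{eq:zetaram}
\zeta_\alpha(\delta_\alpha)=\zeta_\alpha(a_\alpha)\ \text{ if }\alpha(\gamma)\equiv-1,\qquad
\zeta_\alpha(\delta_\alpha)=1\ \text{ if }\alpha(\gamma)\equiv1 .
\end{equation}

\subsection{Step two: the toral invariant}

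Let $\alpha$ be ramified. Choose $\tau\in I$ with $\tau\alpha=-\alpha$, and a non-zero $E\in\mf g_\alpha(F_\alpha)$. The toral invariant is $f(\alpha)=\kappa_\alpha([E,\tau E]/H_\alpha)$. Define two characters of $S(F)$ by
\[
\epsilon_f(\gamma)=\prod_{\substack{\alpha\in R/\Sigma\text{ ramified}\\ \alpha(\gamma)\equiv-1}}f(\alpha),\qquad
\epsilon_\sharp(\gamma)=\prod_{\substack{\alpha\in R/\Sigma\text{ not ramified}\\ r_\alpha>0,\ r_\alpha/2\in\ord_x(\alpha)}}\sgn_{k_\alpha}(\delta_\alpha).
\]
This is the notation of \cite[\S3]{FKS23}. For an epipelagic pair $\epsilon_\sharp=1$, and $\epsilon_f$ is the character of \cite[\S4]{Kal15}, where the unramified roots are shown to have trivial toral invariant.

\subsection{Step three: the parameter and the packet}\label{ss:step3}

Let $\varphi_\theta\colon W_F\to{}^LS$ denote the parameter of a character $\theta$, and put $\epsilon=\epsilon_f\epsilon_\sharp$. The parameter of $\pi_{S,\theta}$ is $\Lj_\theta\circ\varphi_{\theta\epsilon}$.

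An embedding $j$ of $S$ into an inner twist $G'$ is \emph{admissible} if it is defined over $F$ and stably conjugate to the inclusion. Write $\epsilon_j=\epsilon_{f,j}\epsilon_{\sharp,j}$ for the characters attached to $(jS,\theta\circ j^{-1})$, pulled back to $S(F)$. The packet of $\pi_{S,\theta}$ consists of the representations
\begin{equation}\label{eq:packet}
\pi_{jS,\ (\theta\epsilon\epsilon_j)\circ j^{-1}} .
\end{equation}

\section{Calculation of Langlands parameters and $L$-packets}

\subsection{Overview}

In \S\ref{ss:torus} we express the pairing \eqref{eq:pairing} through the ramified roots, and in \S\ref{ss:toral} we deduce the description of the packets. The parameter is computed in \S\S\ref{ss:embedding}--\ref{ss:assembly}. In \S\ref{ss:kostant} we follow both corrections along the Kostant section, and \S\ref{ss:simple} treats the simple types.

\subsection{The anisotropic torus}\label{ss:torus}

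\begin{lemma}\label{lem:lattice}
Let $\vartheta$ be an automorphism of finite order of a lattice $Y$, with $Y^\vartheta=0$. Let $\Phi$ be a finite set of non-zero integral linear forms on $Y$, stable under $\vartheta$ and $-1$. For a $\vartheta$-orbit $O\subset\Phi$ with $O=-O$, put
\[
\mu_O=\sum_{\alpha\in O/\pm}\alpha\colon\ Y/(1-\vartheta)Y\longrightarrow\F_2 .
\]
Let $y,y'\in Y$ and $u=(1-\vartheta)^{-1}y$. Then the following equalities hold in $\Q/\Z$:
\[
\alpha(u)=\tfrac12\mu_O(y)\quad(\alpha\in O=-O),\qquad
\sum_{\alpha\in\Phi/\pm}\alpha(u)\alpha(y')=\tfrac12\sum_{O=-O}\mu_O(y)\mu_O(y').
\]
\end{lemma}

\begin{proof}
Modulo $2$, the sum $\mu_O$ is independent of the representatives, so it is $\vartheta$-invariant. If $O=-O$ has $2d$ elements and $\alpha\in O$, then $\vartheta^d\alpha=-\alpha$. Hence
\[
\sum_{i=0}^{d-1}\alpha(\vartheta^iy)=\alpha(u-\vartheta^du)=2\alpha(u).
\]
This is the first equality. It also shows that $O$ contributes $\frac12\mu_O(y)\mu_O(y')$ to the second.

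Now let $O\ne-O$. Since $u-\vartheta u\in Y$, the class of $\alpha(u)$ in $\Q/\Z$ is the same for all $\alpha\in O$. So $O\cup-O$ contributes $\alpha(u)\sum_{\beta\in O}\beta(y')$. This vanishes, because $\sum_{\beta\in O}\beta$ is fixed by $\vartheta$.
\end{proof}

Let $S$ be inertially elliptic. Its splitting field $L/F^u$ is cyclic, say of degree $m$ with generator $\vartheta$. Put $Y=X_*(S)$ and $A=Y/(1-\vartheta)Y$, and define $Y_\ad$ and $A_\ad$ similarly.

We recall some standard facts \cite[\S7]{Kot97}. The norm $S(L)\to S(F^u)$ is surjective, and $H^1(F^u,S)=0$. The Kottwitz homomorphism $S(F^u)\to A$ sends $\Nm_{L/F^u}(y(z))$ to $v_L(z)y$, where $v_L$ is the normalized valuation. If $A$ is finite, its kernel is $S(F^u)_{0+}$, and it induces isomorphisms
\[
S(F)/S(F)_{0+}=A^{\Fr},\qquad H^1(F,S)=H^1(k,A)=A/(1-\Fr)A .
\]
The group $A_\ad$ is always finite.

The inertia orbits $O\subset R$ with $O=-O$ are those of the ramified roots. We write $\mu_\alpha=\mu_O$ for $\alpha\in O$. Lemma \ref{lem:lattice} gives
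\begin{equation}\label{eq:orbits}
\langle y,y'\rangle=(-1)^{\sum_{O=-O}\mu_O(y)\mu_O(y')} .
\end{equation}
So the pairing is symmetric, $\{\pm1\}$-valued, defined on $A_\ad$, and invariant under $\Fr$. It therefore pairs $S(F)$ with $H^1(F,S_\ad)$. Since $\mathsf K(u,\alpha^\vee)=h^\vee\ell_\alpha\alpha(u)$, the lemma also gives
\begin{equation}\label{eq:coroot}
\langle y,\alpha^\vee\rangle=(-1)^{h^\vee\ell_\alpha\mu_\alpha(y)}\qquad(\alpha\text{ ramified}).
\end{equation}
We apply $\mu_\alpha$ to elements of $S(F^u)$ and $S_\ad(F^u)$ through the Kottwitz homomorphism.

\begin{lemma}\label{lem:rootvalue}
If $\alpha$ is ramified and $s\in S_\ad(F^u)$, then $\alpha(s)\equiv(-1)^{\mu_\alpha(s)}$.
\end{lemma}

\begin{proof}
We may assume that $s=\Nm_{L/F^u}(y(z))$ with $z$ a uniformizer, since these elements generate. The reduction $\xi$ of $\vartheta(z)/z$ is a primitive $m$-th root of unity. On $Y_\ad$ we have $\sum_{i=0}^{m-1}\vartheta^i=0$ and $\sum_{i=0}^{m-1}i\vartheta^i=-m(1-\vartheta)^{-1}$. Thus, with $u=(1-\vartheta)^{-1}y$,
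\[
\alpha(s)=\prod_{i=0}^{m-1}\big(\vartheta^i(z)/z\big)^{\alpha(\vartheta^iy)}\equiv\xi^{-m\alpha(u)} .
\]
Now apply the first equality of Lemma \ref{lem:lattice}.
\end{proof}

\subsection{The toral invariant}\label{ss:toral}

\begin{prop}\label{prop:toral}
Let $S$ be inertially elliptic and $j\colon S\to G'$ admissible. Then $\epsilon_{\sharp,j}=\epsilon_\sharp$ and $\epsilon_{f,j}=\epsilon_f\cdot\langle\,\cdot\,,t_j\rangle$.
\end{prop}

\begin{proof}
Represent $t_j$ by a cocycle $\sigma\mapsto t_\sigma\in S_\ad(F^u)$ which is trivial on $I$. We may then identify $(G',jS)$ with $(G,S)$ over $F^u$, in such a way that $\sigma$ acts on $G'$ by $\Ad(t_\sigma)\circ\sigma$. By \S\ref{ss:mp}, the point $x$ and the sets $\ord_x(\alpha)$ are the same for both groups. Hence $\epsilon_{\sharp,j}=\epsilon_\sharp$.

Let $\alpha$ be ramified. Choose $\tau\in I$ with $\tau\alpha=-\alpha$, and $\phi\in W_{F_\alpha}$ of degree $d_\alpha$. Call $E^\circ\in\mf g_\alpha(F^uF_\alpha)$ \emph{normalized} if $[E^\circ,\tau E^\circ]=H_\alpha$. We claim that normalized vectors exist, and that each satisfies
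\[
f(\alpha)\equiv\phi(E^\circ)/E^\circ .
\]
Since $F_\alpha/F_{\pm\alpha}$ is ramified, we can scale $E\in\mf g_\alpha(F_\alpha)$ so that $c=[E,\tau E]/H_\alpha$ is a unit of $F_{\pm\alpha}$. Then $\sqrt c\in F^uF_{\pm\alpha}$ is fixed by $\tau$, and $\phi(\sqrt c)=\kappa_\alpha(c)\sqrt c$. So $E/\sqrt c$ is normalized and satisfies the formula. Any other normalized vector differs from it by a scalar $z$ with $z\tau(z)=1$. Then $z\equiv\pm1$, so $\phi(z)/z\equiv1$. This proves the claim.

The groups $G$ and $G'$ have the same normalized vectors. Their toral invariants therefore satisfy $f'(\alpha)/f(\alpha)\equiv\alpha(t_\phi)$. Let $y\in A_\ad$ be the class of $t_{\Fr}$. The class of $t_\phi$ is $\sum_{i<d_\alpha}\Fr^iy$, and $\Fr$ permutes the $d_\alpha$ inertia orbits in $\Gamma\alpha$ cyclically. By Lemma \ref{lem:rootvalue},
\[
f'(\alpha)/f(\alpha)=(-1)^{\sum_{O\subset\Gamma\alpha}\mu_O(y)} .
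\]
For $\gamma\in S(F)$, the value $\mu_O(\gamma)$ is the same for all $O\subset\Gamma\alpha$. It equals $1$ exactly when $\alpha(\gamma)\equiv-1$. Multiplying over the Galois orbits gives
\[
\epsilon_{f,j}(\gamma)/\epsilon_f(\gamma)=(-1)^{\sum_{O=-O}\mu_O(\gamma)\mu_O(y)},
\]
which is $\langle\gamma,t_j\rangle$ by \eqref{eq:orbits}.
\end{proof}

Theorem \ref{thm:packets} follows from Proposition \ref{prop:toral} and \eqref{eq:packet}.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $(S,\theta)$ and $(S',\theta')$ be the two pairs. Call an admissible embedding $j\colon S\to G$ \emph{matching} if $jS=S'$ and $\theta'\circ j=\theta$ on $S(F)_{0+}$. By Theorem \ref{thm:packets}, the two representations share a packet if and only if some matching $j$ satisfies $\psi'\circ j=\psi\cdot\langle\,\cdot\,,t_j\rangle$.

Suppose that $j$ is matching. As $H^1(F^u,S)=0$, we have $j=\Ad(g)$ with $g\in G(F^u)$. By \S\ref{ss:mp} the element $g$ fixes $x$, and it carries $\lambda$ to $\lambda'$. So the functionals are stably conjugate, and $j$ induces the identification $C_\lambda=C_{\lambda'}$. The cocycle $g^{-1}\sigma(g)$ represents $[\lambda'-\lambda]$, and its image in $S_\ad$ represents $t_j$.

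Conversely, suppose that $g\in G(F^u)_x$ carries $\lambda$ to $\lambda'$. By \S\ref{ss:construction}, we can multiply $g$ by an element of $G(F^u)_{x,0+}$ so that $gX\in\mf s'^*$. Taking centralizers gives $gSg^{-1}=S'$. Each $g^{-1}\sigma(g)$ normalizes $S$ and fixes $\lambda$, so it lies in $S$ by genericity. Thus $\Ad(g)$ is a matching embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
Here $Y=\Z^n$, and $\vartheta$ is a signed permutation without non-zero fixed vectors. So all of its $N$ cycles are negative. The forms $y_J=\sum_{i\in J}y_i \bmod 2$, one for each cycle $J$, identify $A$ with $\F_2^N$.

We have $\mathsf K=c\sum y_iy_i'$, with $c=2n-1$, $2n+2$, $2n-2$ for $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n}$ respectively. Apply Lemma \ref{lem:lattice} to the coordinate forms and their negatives. It gives
\begin{equation}\label{eq:classical}
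\langle y,y'\rangle=(-1)^{c\sum_Jy_Jy_J'} .
\end{equation}
For $\mathrm U_n$ we have $\mathsf K=n\sum y_iy'_i-(\sum y_i)(\sum y'_i)$. The second term contributes the factor $(-1)^{(\sum y_J)(\sum y'_J)}$. The class $[\lambda'-\lambda]$ becomes trivial in $H^1(F,\mathrm U_n)$, and hence in $H^1(F,\mathrm U_1)=\F_2$ under the determinant. So its representatives satisfy $\sum y_J'=0$, and \eqref{eq:classical} holds for them with $c=n$.
\end{proof}

\subsection{The admissible $L$-embedding}\label{ss:embedding}

In this subsection and the next, $(S,\theta)$ is any pair and $p\nmid\ell_\alpha$ for all $\alpha$. Let $(\,,)_\alpha$ be the quadratic Hilbert symbol of $F_\alpha$ and $v_\alpha$ its normalized valuation. For every root, put
\[
\chi^\circ_\alpha(z)=(z,a_\alpha/\ell_\alpha)_\alpha\;\mf G^{d_\alpha v_\alpha(z)}\qquad(z\in F_\alpha^\times).
\]

\begin{prop}\label{prop:embedding}
The $\chi_\alpha^\circ$ are $\chi$-data, and $\Lj_{\chi^\circ}$ is $\wh T$-conjugate to the map \eqref{eq:closed}.
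\end{prop}

\begin{proof}
Put $c_\alpha(w)=\mf G^{\deg w}w(b_{w^{-1}\alpha})/b_\alpha$. Let $V$ be a complex vector space with basis $(\mathbf v_\alpha)_{\alpha\in R}$. The rule $w\mathbf v_{w^{-1}\alpha}=c_\alpha(w)\mathbf v_\alpha$ is a representation of $W_F$, in which $W_{F_\alpha}$ acts on $\mathbf v_\alpha$ by $\chi^\circ_\alpha$.

We have $b_{-\alpha}/b_\alpha=\mathsf p_0(\alpha)\sqrt{-1}$ and $w(\sqrt{-1})/\sqrt{-1}=\mf G^{2\deg w}$. Therefore
\[
c_\alpha(w)c_{-\alpha}(w)=\mathsf p_0(\alpha)\,\mathsf p_0(w^{-1}\alpha).
\]
So $W_F$ preserves the symplectic form with $(\mathbf v_\alpha,\mathbf v_{-\alpha})=\mathsf p_0(\alpha)$ and all other pairs of basis vectors orthogonal. In particular $\chi^\circ_{-\alpha}=(\chi^\circ_\alpha)^{-1}$. If $F_\alpha\ne F_{\pm\alpha}$, the representation of $W_{F_{\pm\alpha}}$ induced from $\chi_\alpha^\circ$ has trivial determinant, which says that $\chi^\circ_\alpha$ extends $\kappa_\alpha$. Galois equivariance is clear. So the $\chi^\circ_\alpha$ are $\chi$-data.

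Call a basis $\mathbf v'_\alpha\in\CC\mathbf v_\alpha$ \emph{adapted} to a gauge $\mathsf p$ if $(\mathbf v'_\alpha,\mathbf v'_{-\alpha})=\mathsf p(\alpha)$. Its matrix coefficients satisfy $c'_\alpha(w)c'_{-\alpha}(w)=\mathsf p(\alpha)\mathsf p(w^{-1}\alpha)$. Put
\[
\tilde r_{\mathsf p}(w)=\prod_{\mathsf p(\alpha)=1}c'_\alpha(w)^\alpha .
\]
Any other adapted basis is $z_\alpha\mathbf v'_\alpha$ with $z_{-\alpha}=z_\alpha^{-1}$. This changes $\tilde r_{\mathsf p}$ by the coboundary of $\prod_{\mathsf p(\alpha)=1}z_\alpha^\alpha$. The product in \eqref{eq:closed} is $\tilde r_{\mathsf p_0}$, so it remains to check (LS1) and (LS2).

For (LS1), choose $\mathbf v\in\CC\mathbf v_\alpha$ and $\mathbf v^-\in\CC\mathbf v_{-\alpha}$ with $(\mathbf v,\mathbf v^-)=1$. If $\alpha$ is not asymmetric, scale them so that $\mathbf v^-=w'^{-1}\mathbf v$. The vectors $w_i^{-1}\mathbf v$ and $w_i^{-1}\mathbf v^-$ form an adapted basis. In it, the coefficient $c'_{w_i^{-1}\alpha}(w)$ is $\chi^\circ_\alpha(u_i(w))$, as required.

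For (LS2), put $z_\alpha=-1$ if $(\mathsf p(\alpha),\mathsf q(\alpha))=(-,+)$, and $z_\alpha=1$ otherwise. If $\mathbf v'_\alpha$ is adapted to $\mathsf p$, then $z_\alpha\mathbf v'_\alpha$ is adapted to $\mathsf q$. Let $\mathsf p(\alpha)=1$ and $\beta=w^{-1}\alpha$, and consider the contribution of $\pm\alpha$ to $\tilde r_{\mathsf q}(w)/\tilde r_{\mathsf p}(w)$.
\begin{itemize}
\item If $\mathsf q(\alpha)=1$, it is $z_\beta^\alpha$. The sign is $-1$ exactly when $(\mathsf p(\beta),\mathsf q(\beta))=(-,+)$.
\item If $\mathsf q(\alpha)=-1$, it is $(-\mathsf q(\beta)z_\beta)^\alpha$. The sign is $-1$ exactly when $(\mathsf p(\beta),\mathsf q(\beta))=(+,+)$.
\end{itemize}
These are the two patterns in (LS2).
\end{proof}

\subsection{Assembly of Langlands parameters}\label{ss:assembly}

\begin{proof}[Proof of Theorem \ref{thm:param}]
Let $\chi$ be Kaletha's $\chi$-data and $\zeta=\chi/\chi^\circ$. By Proposition \ref{prop:embedding}, \eqref{eq:zeta} and \S\ref{ss:step3}, we must prove that
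\[
\eta=\epsilon_f\,\epsilon_\sharp\,\zeta_S .
\]
Distinct $\Sigma$-orbits of root spaces are orthogonal for $B$, so both sides are products over $R/\Sigma$. Fix $\alpha$ and $\gamma\in S(F)$. We drop the subscript $\alpha$ from $a,d,e,\ell,r,\delta$, and write $\sgn=\sgn_{k_\alpha}$ and $\nu=er=-v_\alpha(a)$.

\smallskip\noindent\textbf{Case 1: $\alpha$ is not ramified.}
Here $\delta$ is a unit, so $\zeta_\alpha(\delta)=\sgn(\delta)^\nu$. If $r=0$, the orbit contributes trivially to both sides. Let $r>0$, and let $M$ be the number of elements of $\ord_x(\alpha)$ in the open interval $(-r/2,r/2)$. The interval $(-r/2,r/2]$ contains $\nu$ such elements. So the right side receives $\sgn(\delta)^M$.

Suppose that $0\in\ord_x(\alpha)$. The part of $\mf n_0(F)_{x,0:0+}$ belonging to the orbit is then a space as in Lemma \ref{lem:spinor}(2). The quadratic algebra is $k_\alpha\times k_\alpha$ over $k_\alpha$ if $\alpha$ is asymmetric, and $k_\alpha$ over $k_{\pm\alpha}$ if $\alpha$ is unramified. In both cases $\gamma$ has spinor norm $\sgn(\delta)$.

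If $\alpha$ is asymmetric, each non-zero $t\in\ord_x(\alpha)\cap(-r/2,r/2)$ gives a $k_\alpha$-line in depth $|t|$, belonging to $\alpha$ or to $-\alpha$. The determinant of $\gamma$ on it has sign $\sgn(\delta)$. If $\alpha$ is unramified, the determinants are $\Nm_{k_\alpha/k}\alpha(\gamma)=1$, and the non-zero elements of $\ord_x(\alpha)$ come in pairs $\pm t$. In both cases the left side receives $\sgn(\delta)^M$.

\smallskip\noindent\textbf{Case 2: $\alpha$ is ramified.}
If $\alpha(\gamma)\equiv1$, all factors are trivial. Suppose that $\alpha(\gamma)\equiv-1$. Since $\nu$ is odd and $(a,a)_\alpha=(a,-1)_\alpha$, we have $\chi^\circ_\alpha(a)=\sgn(-\ell)\mf G^{-d\nu}$. Also $\sgn(-1)=\mf G^{2d}$. By \eqref{eq:chi} and \eqref{eq:zetaram}, the right side receives
\begin{equation}\label{eq:case2}
f(\alpha)\,(-1)^{d-1}\sgn(e\ell)\cdot\sgn(-1)^{(\nu-1)/2}.
\end{equation}

Choose $E\in\mf g_\alpha(F_\alpha)$ with $c=[E,\tau E]/H_\alpha$ a unit, so that $f(\alpha)=\sgn(c)$. The vectors $E$ and $\tau E$ have equal depths with sum zero. Hence $E$ has depth zero and $\ord_x(\alpha)=e^{-1}\Z$.

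The depth zero part is $k_\alpha E$, with the form $\Tr_{k_\alpha/k}(e\ell c\,yz)$. By Lemma \ref{lem:spinor}(1), the spinor norm of $-1$ on it is $(-1)^{d-1}\sgn(e\ell c)$. There are $(\nu-1)/2$ jumps in $(0,r/2)$, and each contributes $\sgn(-1)$. The total is \eqref{eq:case2}.

\smallskip
Finally, let the pair be epipelagic. There are no jumps in $(0,1/2m)$, so the determinants are absent. Moreover $\mf s_\scn(F)_{0:0+}=0$, because $\vartheta$ is elliptic of order prime to $p$. So $\mf n_0(F)_{x,0:0+}=\mf g_\scn(F)_{x,0:0+}$, on which all of $G(F)_x$ acts by isometries.
\end{proof}

\subsection{Parametrization of orbits by the Kostant section}\label{ss:kostant}

Let $G$ be quasi-split, with an $F$-pinning $(T,TU,\{E_\alpha\})$. We work in $G_\scn$. For simple $\alpha$, define $E_{-\alpha}$ by $[E_\alpha,E_{-\alpha}]=H_\alpha$, and put $E_-=\sum E_{-\alpha}$. Let $\mathcal K\subset E_-+\mf t+\mf u$ be the Kostant section. It is defined over $F$, and the adjoint action gives an isomorphism $U\times\mathcal K\to E_-+\mf t+\mf u$ \cite[Theorem 1.2]{Kos}.

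Let $Z\in\mf t(\overline F)$ be regular. There is a unique $u(Z)\in U^-$ carrying $Z$ to $E_-+Z$, and a unique $v(Z)\in U$ carrying $E_-+Z$ into $\mathcal K$. Put $g(Z)=v(Z)u(Z)$. This is a Galois-equivariant function of $Z$. The next formula is essentially the computation of \cite{Kot99}.

\begin{lemma}\label{lem:kostant}
For $\omega$ in the Weyl group, with Tits lift $n(\omega)\in G_\scn$,
\[
g(\omega^{-1}Z)=g(Z)\prod_{\alpha>0,\ \omega^{-1}\alpha<0}\alpha^\vee(d\alpha(Z))\cdot n(\omega).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be simple and $z=d\alpha(Z)$. The element $\exp(-zE_\alpha)$ carries $E_-+Z$ to $E_-+s_\alpha Z$. Therefore $v(Z)=v(s_\alpha Z)\exp(-zE_\alpha)$, and
\[
g(s_\alpha Z)^{-1}g(Z)=u(s_\alpha Z)^{-1}\exp(-zE_\alpha)\,u(Z).
\]
This element carries $Z$ to $s_\alpha Z$, so it lies in the Levi subgroup of $\alpha$. We may thus compute it by projecting the three factors from the lower parabolic subgroup of $\alpha$ to that Levi subgroup. The result is
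\[
\exp(z^{-1}E_{-\alpha})\exp(-zE_\alpha)\exp(z^{-1}E_{-\alpha})=\alpha^\vee(-z)\,n(s_\alpha).
\]
Replacing $Z$ by $s_\alpha Z$ gives the lemma for $s_\alpha$. The general case follows by induction on the length.
\end{proof}

View $S$ as $T$ with a twisted Galois action $\sigma_S=\omega_\sigma\circ\sigma_T$. A regular $Z\in\mf s_\scn(F)$ satisfies $\sigma_TZ=\omega_\sigma^{-1}Z$. So Lemma \ref{lem:kostant} computes $g(Z)^{-1}\sigma(g(Z))$, and shows that $\Ad g(Z)\colon S\to G$ is defined over $F$.

For an epipelagic character $\theta$ of $S(F)$, let $Z\in\mf s_\scn(F)$ correspond to $X$ under $B$. Then $d\alpha(Z)=a_\alpha/\ell_\alpha$. We define $j_\theta=\Ad g(Z)$.

Let $\theta'$ be a second epipelagic character of $S(F)$, with coefficients $a'_\alpha$. Each $c_\alpha=a'_\alpha/a_\alpha$ is a unit of $F_{\pm\alpha}$. Let $R(\theta,\theta')$ be the set of ramified roots with $\sgn_{k_\alpha}(c_\alpha)=-1$.

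\begin{prop}\label{prop:variation}
The position of $j_{\theta'}$ relative to $j_\theta$ is the class of $\sum_{\alpha\in R(\theta,\theta')/\Gamma}\alpha^\vee$. Moreover
\begin{equation}\label{eq:var1}
\frac{\epsilon_{f,j_{\theta'}}(\gamma)}{\epsilon_{f,j_\theta}(\gamma)}=\prod_{\alpha\in R(\theta,\theta')/\Gamma}(-1)^{h^\vee\ell_\alpha\mu_\alpha(\gamma)},
\end{equation}
and $\Lj_{\theta'}$ is the twist of $\Lj_\theta$ by the parameter of the character
\begin{equation}\label{eq:var2}
\gamma\longmapsto\prod_{\alpha\in R(\theta,\theta')/\Gamma}(-1)^{\mu_\alpha(\gamma)} .
\end{equation}
\end{prop}

In particular, the conjugacy class of $j_\theta$ does not depend on the choice of $X$.

\begin{proof}
By Lemma \ref{lem:kostant}, the relative position is the class of the cocycle
\[
\sigma\longmapsto\prod_{\alpha>0,\ \sigma^{-1}\alpha<0}\alpha^\vee(c_\alpha)\in S_\scn .
\]
Choose square roots $z_\alpha=z_{-\alpha}\in F^uF_{\pm\alpha}$ of the $c_\alpha$, equivariantly for $I$. Multiply the cocycle by the coboundary of $\prod_{\alpha>0}\alpha^\vee(z_\alpha)$. It becomes
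\[
\sigma\longmapsto\prod_{\alpha\in R/\pm}\alpha^\vee(\iota_\alpha(\sigma)),\qquad \iota_\alpha(\sigma)=\sigma(z_{\sigma^{-1}\alpha})/z_\alpha\in\{\pm1\}.
\]
This cocycle is trivial on $I$, and $\iota_\alpha(\Fr)$ depends only on the inertia orbit $O$ of $\alpha$.

An orbit $O\ne-O$ contributes nothing, because its coroots sum to zero. Let $O=-O$. Then $\vartheta^{m/2}\alpha=-\alpha$, since the orbit is free. Choose a uniformizer $\varpi$ of $L$ with $\vartheta^{m/2}\varpi=-\varpi$. We have
\[
\prod_{\beta\in O/\pm}\beta^\vee(-1)=\Nm_{L/F^u}\alpha^\vee(\varpi),
\]
and the Kottwitz homomorphism sends this element to $\alpha^\vee$. The product of the signs $\iota_\beta(\Fr)$ over the $d_\alpha$ inertia orbits in $\Gamma\alpha$ is the effect on $z_\alpha$ of a Frobenius element of $F_\alpha$, namely $\sgn_{k_\alpha}(c_\alpha)$. This proves the first assertion.

Formula \eqref{eq:var1} now follows from Proposition \ref{prop:toral} and \eqref{eq:coroot}. The $\chi$-data $\chi$ and $\chi'$ of the two characters agree away from the ramified roots. At a ramified root, \eqref{eq:chi} gives $\chi'_\alpha(a'_\alpha)=\chi_\alpha(a_\alpha)$, so $(\chi'_\alpha/\chi_\alpha)(a_\alpha)=\sgn_{k_\alpha}(c_\alpha)$. Then \eqref{eq:var2} follows from \eqref{eq:zetaram} and Lemma \ref{lem:rootvalue}.
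\end{proof}

Thus the two corrections cancel root by root wherever $h^\vee\ell_\alpha$ is odd. This holds for all roots only in type $A_{2n}$. It remains to exclude cancellation between different roots in the other types.

\subsection{The simply connected groups}\label{ss:simple}

Now $R$ is irreducible and $Y$ is the coroot lattice. We regard the $\mu_\alpha$ as functions on $Y$, that is, as weights modulo $2$.

Let $\mf c\subset X^*(S)\otimes\CC$ be the eigenspace of $\vartheta$ for a primitive $m$-th root of unity. By regularity, no coroot vanishes on $\mf c$. Put $\mf c_\alpha=\ker(\alpha^\vee|_{\mf c})$. Call a ramified root $\alpha$ \emph{isolated} if $\mu_\alpha\neq0$, and every ramified $\beta$ with $\mf c_\beta=\mf c_\alpha$ and $\mu_\beta\ne0$ lies in the $\vartheta$-orbit of $\alpha$.

\begin{lemma}\label{lem:criterion}
Fix the type $(R,\vartheta)$.
\begin{enumerate}
\item The toral invariant varies if and only if $\langle\,,\rangle$ is non-trivial on $A$.
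\item If all $\mu_\alpha$ vanish, neither the toral invariant nor the $L$-embedding varies.
\item If there is an isolated root $\alpha$, the $L$-embedding varies. If moreover $h^\vee\ell_\alpha$ is even, so does the product along the Kostant section.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) and the ``only if'' in (1) follow from Propositions \ref{prop:toral} and \ref{prop:variation}. For the rest we construct an example.

Take a large prime $p\equiv1\pmod m$ and $F=\Q_p$. Let $S$ be the torus with cocharacter lattice $Y$, on which $\mathrm{Gal}(F(p^{1/m})/F)$ acts as $\langle\vartheta\rangle$. By \S\ref{ss:kostant}, it embeds in the simply connected quasi-split group $G$ of the corresponding outer class. Frobenius acts trivially on $A$, so $S(F)\to A$ is onto and $H^1(F,S)=A$. Every class comes from an embedding into $G$, since $H^1(F,G)=1$ by Kneser's theorem. This proves (1).

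The characters of $S(F)_{1/m}/S(F)_{2/m}$ form the reduction $\mf c(k)$ of $\mf c$ modulo $p$. For large $p$, distinct hyperplanes $\mf c_\beta$ remain distinct, and the generic characters are the points on none of them. Let $l_1,\dots,l_s$ be equations for the distinct hyperplanes. For any $u_i\in k^\times$, the cover $z_i^2=u_il_i$ of their complement is geometrically irreducible. By the Lang--Weil estimate it has a $k$-point when $p$ is large. So every pattern of signs $(\sgn_kl_i)_i$ is attained.

Choose $\theta$ and $\theta'$ whose patterns differ only at $\mf c_\alpha$. Then $R(\theta,\theta')$ consists of the ramified $\beta$ with $\mf c_\beta=\mf c_\alpha$. Galois orbits and $\vartheta$-orbits coincide here. So \eqref{eq:var2} is $(-1)^{\mu_\alpha}$ and \eqref{eq:var1} is $(-1)^{h^\vee\ell_\alpha\mu_\alpha}$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
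In type ${}^2A_{2n}$ the product is constant by Proposition \ref{prop:variation}, since $h^\vee\ell_\alpha=2n+1$. For each entry of the last column of the table we will find an isolated root, with $h^\vee\ell_\alpha$ even outside type ${}^2A_{2n}$. In all remaining cases we will show that neither invariant varies. Together with the computation of the pairing, this proves the theorem by Lemma \ref{lem:criterion}. We use the classification of the elliptic $\vartheta$ acting freely on $R$, tabulated in \cite{RLYG} following \cite{Spr}.

\smallskip\noindent\textbf{Case 1: inner type $A_{n-1}$.}
Here $\vartheta$ is an $n$-cycle. The only ramified roots are the $e_i-e_{i+n/2}$, for even $n$. For them $\mu_\alpha=\sum e_i$, which vanishes on $Y$.

\smallskip\noindent\textbf{Case 2: the other classical types.}
The element $\vartheta$ is a product of $N$ negative cycles. They all have length $m/2$, except that in types ${}^2A$, $D$ and ${}^2D$ one of them may have length $1$. Define $y_J$ as in the proof of Corollary \ref{cor:classical}. The image of $Y$ in $\F_2^N$ is everything in type $C$, and is the hyperplane $\sum y_J=0$ otherwise.

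By \eqref{eq:classical}, the pairing is trivial except in types ${}^2A_{2n}$ and $B_n$. There it is given by $\sum y_Jy'_J$ on the hyperplane. This form is non-zero exactly when $N\ge3$.

Let $i\in J$ and $i'\in J'$. For ramified $\alpha$ we have $\mu_\alpha=\sum_{0\le s<m/2}\vartheta^s\alpha$. So
\[
\mu_{\pm e_i\pm e_{i'}}=y_J+y_{J'},\qquad \mu_{e_i}=y_J,\qquad\mu_{2e_i}=0 .
\]
(A root involving a cycle of length $1$ is ramified only if $m/2$ is odd.) These forms all vanish on $Y$ if $N=1$. In types ${}^2A$, $D$ and ${}^2D$ they also vanish if $N=2$.

The space $\mf c$ has a coordinate $x_J$ for each cycle $J$ of length $m/2$. (In type ${}^2A$ with $m=2$, the coordinates are taken modulo a common translation.) The $m$ vectors $\pm e_i$ with $i\in J$ restrict to the $m$ forms $\xi x_J$ with $\xi^m=1$. Hence the roots with hyperplane $x_J=\xi x_{J'}$, for $J\ne J'$, form at most one $\vartheta$-orbit.

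It follows that a root joining two cycles of length $m/2$ is isolated whenever $y_J+y_{J'}\ne0$ on $Y$. This happens for $N\ge3$ in every type, and for $N\ge2$ in type $C$. For such a root, $h^\vee\ell_\alpha$ is even in types ${}^2A_{2n+1}$, $C$, $D$ and ${}^2D$.

In type $B$ with $N\ge2$, take instead $\alpha=e_i$, for which $\ell_\alpha=2$ and $\mu_\alpha=y_J\ne0$. The roots with hyperplane $x_J=0$ are those supported on $J$. The short ones form one orbit, and the long ones have $\mu_\beta=0$. So $\alpha$ is isolated.

\smallskip\noindent\textbf{Case 3: the exceptional types, including ${}^3D_4$.}
If $\#A=\det(1-\vartheta)$ is odd, all $\mu_\alpha$ vanish. In type $E_7$ with $m=6,14,18$ we have $\#A=2$. Then $A$ is the image of the centre of $G$, and the $\mu_\alpha$ vanish by Lemma \ref{lem:rootvalue}. By the classification, the remaining cases are
\[
m=2\colon\ G_2,F_4,{}^2E_6,E_7,E_8;\qquad m=4\colon\ F_4,{}^2E_6,E_8;\qquad m=8\colon\ F_4,E_8 .
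\]
The dual Coxeter numbers of $G_2,F_4,E_6,E_7,E_8$ are $4,9,12,18,30$.

\emph{The pairing.} For ${}^2E_6$ with $m=4$, the group $A$ is killed by $4$. In the other cases $\vartheta^{m/2}=-1$, so $A$ is killed by $2$. Outside type $F_4$, therefore, $h^\vee$ kills $A$ and the pairing is trivial.

For $F_4$ with $m=2$ the pairing is $(-1)^{9B(y,y')}$, which is non-trivial. Consider $F_4$ with $m=4$ or $8$. A long root $\beta$ is orthogonal to $\vartheta^{m/4}\beta$, and the sum of two orthogonal long roots of $F_4$ is twice a root. Hence $\mu_\beta=0$ for long $\beta$. Short roots have $\ell_\beta=2$, and all roots are ramified. So the pairing is trivial by \eqref{eq:coroot}.

\emph{Isolated roots.} Since $m$ is a power of $2$, the ramified coroots lie in the kernel of the cyclotomic polynomial $\Phi_m(\vartheta)$ on $Y\otimes\Q$. Restriction identifies this kernel with a form of $\mf c^*$ over the $m$-th cyclotomic field. So for ramified $\alpha$ and $\beta$, we have $\mf c_\beta=\mf c_\alpha$ exactly when $\beta$ lies in $R_\alpha=R\cap\Q[\vartheta]\alpha$. In type $F_4$ we choose $\alpha$ short, so that $h^\vee\ell_\alpha$ is always even.

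If $m=2$, then $R_\alpha=\{\pm\alpha\}$ and $\mu_\alpha=\alpha$. No root of these types is twice a weight, so $\alpha$ is isolated.

Let $m=4$. Ramified roots exist, because the involution $\vartheta^2$ of the Weyl group negates some root. The plane system $R_\alpha$ admits a rotation of order $4$, so it has type $2A_1$ or $B_2$. It consists of the orbit of $\alpha$ and, possibly, one long orbit of $F_4$, for which $\mu_\beta=0$. The vector $\frac12(\alpha+\vartheta\alpha)$ has squared length $\frac12|\alpha|^2$. Non-zero weights of $F_4$, $E_6$ and $E_8$ have squared length at least $\frac23|\alpha|^2$. So $\mu_\alpha\ne0$, and $\alpha$ is isolated.

Let $m=8$ in type $E_8$. Each $R_\alpha$ is simply laced of rank $4$, and its number of roots is divisible by $8$. So it has type $4A_1$ or $D_4$. If all had type $D_4$, there would be exactly ten lines $\mf c_\alpha$ in the plane $\mf c$. The centralizer of $\vartheta$ acts on $\mf c$ as a reflection group with degrees $8$ and $24$ \cite[Theorem 4.2]{Spr}, so its image in $\mathrm{PGL}_2(\CC)$ has order $24$. But no cyclic, dihedral or octahedral group of order $24$ preserves a set of ten points of $\mathbf P^1$. So some $R_\alpha$ has type $4A_1$ and is a single orbit. As $R_\alpha$ is the intersection of $R$ with a subspace, its four positive roots extend to a basis of the lattice $E_8$. Hence $\mu_\alpha\ne0$, and $\alpha$ is isolated.

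\emph{Type $F_4$ with $m=8$.} Here the eigenspace is a line, in every odd characteristic. So for any $\theta$ and $\theta'$ there is $c\in k^\times$ with $c_\alpha\equiv c$ for all $\alpha$. Since $\sgn_{k_\alpha}(c)=\sgn_k(c)^{d_\alpha}$, the character \eqref{eq:var2} is $\sgn_k(c)^{\sum_O\mu_O(\gamma)}$. Modulo $2$, the form $\sum_O\mu_O$ is the sum of the positive roots, which is twice a weight. So the $L$-embedding does not vary. Neither does the toral invariant, because the pairing is trivial.
\end{proof}

\appendix

\section{Some results on spinor norms}

Let $(V,b)$ be a non-degenerate symmetric bilinear space over $k$. We normalize the character $\sn\colon\mathrm O(V)\to\{\pm1\}$ so that the reflection in $v$ has value $\sgn_kb(v,v)$. On an involution, $\sn$ is then $\sgn_k$ of the discriminant of the $(-1)$-eigenspace. The following formulas are known; compare \cite[\S5]{FKS23} and \cite[Lemma A.2]{FRT}.

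\begin{lemma}\label{lem:spinor}
Let $l/k$ have degree $d$, and let $c\in l^\times$.
\begin{enumerate}
\item On $l$ with the form $\Tr_{l/k}(cyz)$, we have $\sn(-1)=(-1)^{d-1}\sgn_l(c)$.
\item Let $l'$ be a quadratic \'etale $l$-algebra, with the form $\Tr_{l'/k}(cy\bar z)$. For $\delta\in l'^\times$, multiplication by $\delta/\bar\delta$ has spinor norm $\sgn_l(\delta\bar\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a basis $y_1,\dots,y_d$ of $l$, the discriminant in (1) is $\Nm_{l/k}(c)\Delta^2$, where $\Delta=\det(y_i^{q^j})$. Frobenius multiplies $\Delta$ by $(-1)^{d-1}$, and $\sgn_k\circ\Nm_{l/k}=\sgn_l$. This gives (1).

For $v\in l'^\times$, the map $s_v(z)=-v\bar z/\bar v$ is an isometric involution with $(-1)$-eigenspace $lv$. By (1), $\sn(s_v)=(-1)^{d-1}\sgn_l(2cv\bar v)$. Multiplication by $\delta/\bar\delta$ is $s_\delta s_1$, which gives (2).
\end{proof}

\end{document}
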